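\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\tv}{tv}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\title[A Short Proof of Universal Gap Growth]{A Short Proof of Universal Gap Growth
for Perturbed Matrix Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atnip, Froyland, Gonz\'alez-Tokman and Quas proved that adding uniform noise of size
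$\ep$ to any bounded sequence of $d\times d$ matrices separates all of its Lyapunov
exponents, by an amount that does not depend on the sequence. We give a short
elementary proof, with the explicit gap $\ep^2/(2000d^4)$. The argument compares two
moments of a single ratio of volumes, and uses no entropy, conditional measures or
ergodic theory. It also gives gaps of the optimal order $\ep^2$ for every absolutely
continuous noise, without regularity or moment assumptions.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_1,A_2,\ldots$ be an arbitrary sequence of real $d\times d$ matrices of norm at
most 1, and let $\Xi_1,\Xi_2,\ldots$ be independent, identically distributed random
matrices. For a noise level $\ep>0$, put
$$
A_{n,\ep}=A_n+\ep\Xi_n
\qquad\text{and}\qquad
A_\ep^{(n)}=A_{n,\ep}\cdots A_{1,\ep}.
$$
The question considered here is how quickly the noise forces the singular values
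$s_1\ge\dots\ge s_d$ of $A_\ep^{(n)}$ apart. Atnip, Froyland, Gonz\'alez-Tokman and
Quas \cite{AFGQ} showed that for uniform noise they separate at an exponential rate
which is bounded below independently of $(A_n)$. Our purpose is to give a simple
proof of this fact. As nothing is assumed about how the $A_n$ are generated, growth
rates need not converge, and the results concern lower limits.

\begin{mainthm}\label{mt:unif}
Let $d\ge2$ and $0<\ep\le1$, and let the entries of $\Xi_n$ be independent and uniform
on $[-1,1]$. For every sequence $(A_n)$ of $d\times d$ matrices of norm at most 1 and
all $1\le j<k\le d$, the quantity
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\frac1n\log\frac{s_j(A_\ep^{(n)})}{s_k(A_\ep^{(n)})}
\end{equation}
is almost surely equal to a constant, which is at least $(k-j)\ep^2/(2000d^4)$.
\end{mainthm}

This contains all five main theorems of \cite{AFGQ}. The case $k=j+1$ is their
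Theorem E, with an explicit constant. Their Theorems A--D give bounds of the form
$\exp(-1/\ep^{a})$, for fixed $d$ and small $\ep$, when $d=2$, when $d=3$, when
$(j,k)=(1,d)$, and when the $A_n$ are orthogonal. Each of these bounds is smaller than
$\ep^2/(2000d^4)$ once $\ep$ is small.

The same proof applies to any noise with a density.

\begin{mainthm}\label{mt:ac}
Let $d\ge2$, and let $\Xi_n$ have a density $\phi$ with respect to Lebesgue measure on
the $d\times d$ matrices. There is $c_\phi>0$ such that for every $0<\ep\le1$, every
sequence $(A_n)$ of $d\times d$ matrices of norm at most 1 and all $1\le j<k\le d$,
the quantity \eqref{eq:liminf} is almost surely equal to a constant (possibly
$+\infty$), which is at least $(k-j)c_\phi\ep^2$.
\end{mainthm}

For matrices of norm at most $K\ge1$, divide by $K$ and apply the theorems with
$\ep/K$ in place of $\ep$. In Theorem \ref{mt:unif} the power of $\ep$ is optimal and
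some dependence on $d$ is necessary (Remark \ref{rem:sharp}), but we have not tried to
optimize the power of $d$.

\subsection{Context}

For i.i.d.\ products, positivity of the top exponent goes back to Furstenberg
\cite{Furstenberg}, and criteria for simplicity of the spectrum to Guivarc'h and Raugi
\cite{GuivarchRaugi} and to Gol'dsheid and Margulis \cite{GoldsheidMargulis}.
Non-stationary forms of Furstenberg's theorem are due to Goldsheid \cite{Goldsheid} and
to Gorodetski and Kleptsyn \cite{GorodetskiKleptsyn}.

The proof in \cite{AFGQ} finds rare blocks of perturbations that produce a large gap,
and joins them by an approximate multiplicativity estimate. In general dimension the
existence of such blocks comes from a compactness argument and the multiplicative
ergodic theorem. Guided by the Gaussian computation of Bednarski and Quas
\cite{BednarskiQuas}, that paper asks whether the gaps are always at least of order
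$\ep^2$.

The closest work to ours is that of Bednarski, DeWitt and Quas \cite{BDQ}, who
established the order $\ep^2$. They extend the entropy method of
\cite{GorodetskiKleptsyn} to circle bundles over spaces of partial flags, disintegrate
the noise according to the images of the fibres, and bound the resulting fibrewise
entropy from below. Theorem \ref{mt:ac} contains their Theorem 1.1, in which $\phi$ is
continuous and $\phi(Z)\le C/\|Z\|^{d^2+1}$. More recently, Drogin \cite{Drogin}
obtained gaps with good dependence on the dimension for i.i.d.\ matrices with a weakly
differentiable density. His starting point is Lessa's formula \cite{Lessa} relating
gaps to entropies of disintegrated stationary measures.

Several ingredients of our proof have appeared before. The volume ratio $y$ defined in
\eqref{eq:y} is the Jacobian along the circle fibres used in \cite{Lessa,BDQ,Drogin}.
Drogin shows that such a Jacobian cannot concentrate by multiplying the random matrix
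on the right by a one-parameter subgroup, and Lemma \ref{lem:stretch} is a version of
this device. The plan of combining an a priori bound on one moment with a strict
H\"older inequality, to get exponential decay of a lower moment, is taken from
Schenker's work on random band matrices \cite{Schenker}, where the suggestion is
credited to Aizenman. The zero--one argument in \S\ref{S:const} is the one in
\cite{AFGQ}. Our contribution is the induction in \S\ref{S:book}, which combines these
ingredients directly and replaces both the block constructions of \cite{AFGQ} and the
entropy theory of \cite{BDQ}. No result from the papers above is used in the proofs.

\section{Preliminaries and Notation}

We write $\|\cdot\|$ for Euclidean and operator norms, $e_1,\ldots,e_d$ for the
standard basis of $\RR^d$, and $dQ$ for Haar probability measure on the orthogonal
group $O(d)$. For an invertible matrix $B$, let
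$$
V_i(B)=\|Be_1\wedge\dots\wedge Be_i\|,\qquad V_0(B)=1,
$$
so that $V_i(B)$ is the volume spanned by the first $i$ columns of $B$. Given an index
$1\le j<d$, which we suppress from the notation, define
\begin{equation}\label{eq:y}
y(B)=\frac{V_{j-1}(B)\,V_{j+1}(B)}{V_j(B)^2}.
\end{equation}
This function is positive and continuous, and $y(UB)=y(B)$ for $U\in O(d)$.

The total variation distance between the laws of $X$ and $Y$ is
$$
\tv(X,Y)=\sup_E\big(\PP(X\in E)-\PP(Y\in E)\big),
$$
where $E$ ranges over Borel sets. It is symmetric, it does not increase when the same
measurable map is applied to $X$ and $Y$, and it is half the $L^1$ distance between the
densities when these exist.

A random variable whose law changes little under a dilation cannot be nearly constant.
We use this in the form of a strict Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:CS}
Let $0<t\le\frac12$ and $\lambda=\sqrt{1+t}$. If $X$ takes values in $[0,\infty]$ and
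$\tv(X,\lambda X)\le\frac12$, then
$$
\Big(1+\frac{t^2}{100}\Big)(\EE X)^2\le\EE X^2 .
$$
\end{lemma}

\begin{proof}
We may assume that $\EE X^2<\infty$ and $m=\EE X>0$. Put
$r=\frac{\lambda-1}{\lambda+1}m$ and $J=(m-r,m+r)$. Since $\lambda(m-r)=m+r$, the event
$X\in J$ implies $\lambda X\notin J$. Therefore
$$
\PP(X\in J)\le\PP(\lambda X\notin J)\le\PP(X\notin J)+\tfrac12 .
$$
It follows that $\PP(X\notin J)\ge\frac14$, and so $\Var X\ge r^2/4$. Finally,
$r=tm/(\lambda+1)^2\ge tm/5$.
\end{proof}

\section{General Strategy}

For a unit vector $v$ and $t>0$, let
$$
D_{v,t}=I+tvv^T.
$$
This matrix stretches $v$ by the factor $1+t$ and fixes $v^\perp$. We call an almost
surely invertible random matrix $M$ \emph{$t$-stretchable} if
$$
\tv(M,MD_{v,t})\le\tfrac12\quad\text{for every unit vector }v.
$$
This is the only property of the perturbed matrices that we need.

Let $P$ be a product of $n$ independent $t$-stretchable matrices, and let $Q$ be a
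random orthogonal matrix. In \S\ref{S:avg} we show that $y(PQ)$ has mean exactly 1,
and that the mean of $\sqrt{y(PQ)}$ controls $\sqrt{s_{j+1}(P)/s_j(P)}$. In
\S\ref{S:stretch} we show that a suitable stretch of one factor multiplies $y$ by
$1+t$, whatever the later factors may be. Each factor therefore gives one application
of Lemma \ref{lem:CS}. After the zero--one law of \S\ref{S:const}, we collect these
$n$ gains in \S\ref{S:book} and conclude that the mean of $\sqrt{y(PQ)}$ is
exponentially small.

\subsection{Averaging over Frames}\label{S:avg}

\begin{lemma}\label{lem:avg}
There is $\kappa>0$, depending only on $d$ and $j$, such that every invertible $B$
satisfies
$$
\int y(BQ)\,dQ=1
\qquad\text{and}\qquad
\int\sqrt{y(BQ)}\,dQ\ge\kappa\sqrt{\frac{s_{j+1}(B)}{s_j(B)}} .
$$
\end{lemma}

\begin{proof}
Let $R_\theta$ rotate $\lin(e_j,e_{j+1})$ by the angle $\theta$ and fix the other
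basis vectors. Given an invertible $C$, let $a$ and $b$ be the components of $Ce_j$
and $Ce_{j+1}$ orthogonal to $\lin(Ce_1,\ldots,Ce_{j-1})$. The volumes $V_{j-1}$,
$V_j$ and $V_{j+1}$ of $CR_\theta$ are $V_{j-1}(C)$ times $1$,
$\|a\cos\theta+b\sin\theta\|$ and $\|a\wedge b\|$ respectively. Hence
$$
\frac1{2\pi}\int_0^{2\pi}y(CR_\theta)\,d\theta
=\frac{\|a\wedge b\|}{\pi}\cdot
\frac12\int_0^{2\pi}\frac{d\theta}{\|a\cos\theta+b\sin\theta\|^2}=1,
$$
because the last factor is the area, in polar coordinates, of the ellipse
$\{x\in\RR^2\colon\|x_1a+x_2b\|\le1\}$, and this area is $\pi/\|a\wedge b\|$. Now take
$C=BQ$ and integrate over $Q$. Since $Q\mapsto QR_\theta$ preserves Haar measure, the
first assertion follows.

For the second, the singular value decomposition and the invariance of $y$ and $dQ$
allow us to assume that $B$ is diagonal, with entries $s_1\ge\dots\ge s_d>0$. Let
$\Delta_i(Q)$ be the top-left $i\times i$ minor of $Q$, with $\Delta_0=1$. Then
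$$
s_1\cdots s_i\,|\Delta_i(Q)|\le V_i(BQ)\le s_1\cdots s_i .
$$
Indeed, the left side is the absolute value of the coefficient of
$e_1\wedge\dots\wedge e_i$ in $BQe_1\wedge\dots\wedge BQe_i$, and the right side is
the norm of $B^{\wedge i}$. Using the lower bound for $i=j\pm1$ and the upper bound
for $i=j$, we get
$$
y(BQ)\ge\frac{s_{j+1}}{s_j}\,|\Delta_{j-1}(Q)\Delta_{j+1}(Q)|.
$$
So we may take $\kappa=\int|\Delta_{j-1}(Q)\Delta_{j+1}(Q)|^{1/2}\,dQ$. This is
positive, as the integrand is continuous and equals 1 at $Q=I$.
\end{proof}

\subsection{Stretching Lemma}\label{S:stretch}

The point of the next lemma is that $v$ does not depend on $L$.

\begin{lemma}\label{lem:stretch}
For every invertible $B$ there is a unit vector $v$ such that
$$
y(LD_{v,t}B)=(1+t)\,y(LB)\quad\text{for all invertible $L$ and all $t>0$.}
$$
\end{lemma}

\begin{proof}
Let $W=\lin(Be_1,\ldots,Be_j)$, and write $Be_{j+1}=w+cv$ with $w\in W$ and $v$ a unit
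vector orthogonal to $W$. Then $D_{v,t}$ fixes $W$ pointwise and sends $Be_{j+1}$ to
$(1+t)Be_{j+1}-tw$. Thus $LD_{v,t}B$ has the same first $j$ columns as $LB$, and its
next column is $1+t$ times that of $LB$, plus a combination of the first $j$. So
$V_{j-1}$ and $V_j$ are unchanged, while $V_{j+1}$ is multiplied by $1+t$.
\end{proof}

\subsection{Constancy of limits}\label{S:const}

\begin{lemma}\label{lem:const}
Let $M_1,M_2,\ldots$ be independent, almost surely invertible random matrices, and let
$P_n=M_n\cdots M_1$. For $1\le j<k\le d$, the quantity
$\liminf_{n}\frac1n\log\big(s_j(P_n)/s_k(P_n)\big)$ is almost surely equal to a
constant in $[0,\infty]$.
\end{lemma}

\begin{proof}
Fix $m$. For $n>m$ and every $i$, the ratio $s_i(P_n)/s_i(M_n\cdots M_{m+1})$ lies
between $s_d(P_m)$ and $s_1(P_m)$, which do not depend on $n$. Deleting the first $m$
factors therefore leaves the lower limit unchanged. As $m$ is arbitrary, Kolmogorov's
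zero--one law applies.
\end{proof}

\subsection{Bookkeeping}\label{S:book}

We can now prove the general statement behind both main theorems.

\begin{theorem}\label{thm:meta}
Let $0<t\le\frac12$, let $M_1,M_2,\ldots$ be independent $t$-stretchable $d\times d$
matrices, and let $P_n=M_n\cdots M_1$. For all $1\le j<d$ and $n\ge1$,
\begin{equation}\label{eq:moment}
\EE\sqrt{\frac{s_{j+1}(P_n)}{s_j(P_n)}}
\le\frac1\kappa\Big(1+\frac{t^2}{100}\Big)^{-n/2},
\end{equation}
with $\kappa$ as in Lemma \ref{lem:avg}. Consequently, for all $1\le j<k\le d$,
\begin{equation}\label{eq:as}
\liminf_{n\to\infty}\frac1n\log\frac{s_j(P_n)}{s_k(P_n)}\ge(k-j)\frac{t^2}{101}
\quad\text{almost surely.}
\end{equation}
\end{theorem}

\begin{proof}
Put $\rho=1+t^2/100$. We claim that for any $n$ independent $t$-stretchable matrices
and any non-random invertible $B$,
\begin{equation}\label{eq:claim}
\rho^n\Big(\EE\sqrt{y(M_n\cdots M_1B)}\Big)^2\le\EE\,y(M_n\cdots M_1B).
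\end{equation}
All integrands are non-negative, and the value $+\infty$ is allowed.

For $n=0$, both sides equal $y(B)$. Let $n\ge1$, and suppose that the claim holds for
$n-1$ matrices. Write $L=M_n\cdots M_2$ (the identity if $n=1$), and for non-random
invertible $C$ define
$$
h(C)=\EE\sqrt{y(LCB)}.
$$
Let $v$ be the vector that Lemma \ref{lem:stretch} associates with $B$. Then
$h(CD_{v,t})=\sqrt{1+t}\,h(C)$ for every $C$, so $X=h(M_1)$ satisfies
$$
\tv\big(X,\sqrt{1+t}\,X\big)=\tv\big(h(M_1),h(M_1D_{v,t})\big)\le\tfrac12 .
$$
By Lemma \ref{lem:CS}, $\rho(\EE X)^2\le\EE X^2$. The inductive hypothesis, with $CB$
in place of $B$, says that $\rho^{n-1}h(C)^2\le\EE\,y(LCB)$ for every $C$. Since $M_1$
is independent of $L$, we obtain
$$
\rho^n\Big(\EE\sqrt{y(LM_1B)}\Big)^2=\rho^n(\EE X)^2
\le\rho^{n-1}\,\EE\big[h(M_1)^2\big]\le\EE\,y(LM_1B).
$$
This proves \eqref{eq:claim}.

Now take $B=Q\in O(d)$ and average. By Lemma \ref{lem:avg}, Tonelli's theorem,
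\eqref{eq:claim} and the Cauchy--Schwarz inequality,
\begin{align*}
\kappa\,\EE\sqrt{\frac{s_{j+1}(P_n)}{s_j(P_n)}}
&\le\int\EE\sqrt{y(P_nQ)}\,dQ
\le\rho^{-n/2}\int\big(\EE\,y(P_nQ)\big)^{1/2}\,dQ\\
&\le\rho^{-n/2}\Big(\EE\int y(P_nQ)\,dQ\Big)^{1/2}=\rho^{-n/2},
\end{align*}
which is \eqref{eq:moment}.

Finally, let $\gamma=t^2/101$, so that $\gamma<1-1/\rho<\log\rho$. By
\eqref{eq:moment}, the series $\sum_n e^{\gamma n/2}\sqrt{s_{j+1}(P_n)/s_j(P_n)}$ has
finite expectation, and so its terms tend to zero almost surely. Thus, almost surely,
$s_j(P_n)/s_{j+1}(P_n)\ge e^{\gamma n}$ for all large $n$. Multiplying these
inequalities over consecutive indices gives \eqref{eq:as}.
\end{proof}

\section{Concrete Stretches}

It remains to check that noise of size $\ep$ makes a matrix $t$-stretchable with $t$
proportional to $\ep$. We start with uniform noise. Note that $Z\mapsto ZD_{v,t}$ acts
separately on the $d$ rows of $Z$, so it multiplies Lebesgue measure by $(1+t)^d$.

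\begin{lemma}\label{lem:unif}
Let $\|A\|\le1$ and $0<\ep\le1$, and let $\Xi$ have independent entries uniform on
$[-1,1]$. Then $M=A+\ep\Xi$ is $t$-stretchable for $t=\ep/(4d^2)$.
\end{lemma}

\begin{proof}
The matrix $M$ is uniformly distributed on a cube $K$, and in particular is almost
surely invertible. Fix a unit vector $v$ and let $D=D_{v,t}$. Then $MD$ is uniformly
distributed on a set of larger volume, so on $K$ its density is at most that of $M$.
Hence $\PP(MD\in E)\le\PP(M\in E)+\PP(MD\notin K)$ for every Borel set $E$, and it
suffices to show that $\PP(MD\notin K)\le\frac12$.

Each coordinate of $Mv$ has absolute value at most $1+\ep\sqrt d\le2\sqrt d$. The
$(a,b)$ entry of $MD-M=t(Mv)v^T$ therefore has absolute value at most
$2t\sqrt d\,|v_b|$. So if $MD\notin K$, then $|\Xi_{ab}|>1-2t\sqrt d\,|v_b|/\ep$ for
some $(a,b)$. Since $|\Xi_{ab}|$ is uniform on $[0,1]$ and $\sum_b|v_b|\le\sqrt d$,
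$$
\PP(MD\notin K)\le\sum_{a,b}\frac{2t\sqrt d\,|v_b|}{\ep}\le\frac{2td^2}{\ep}=\frac12 .
\qedhere
$$
\end{proof}

\section{Abstract Stretches}

For a general density, the explicit estimate is replaced by the continuity of affine
changes of variable in $L^1$. This section is not needed for Theorem \ref{mt:unif}.

\begin{lemma}\label{lem:ac}
Let $\Xi$ have a density $\phi$. There is $0<\tau\le\frac12$, depending only on
$\phi$, such that $M=A+\ep\Xi$ is $\tau\ep$-stretchable whenever $\|A\|\le1$ and
$0<\ep\le1$.
\end{lemma}

\begin{proof}
As $M$ has a density, it is almost surely invertible. For a unit vector $v$, we have
$$
MD_{v,\tau\ep}=A+\ep T(\Xi),\qquad\text{where}\quad
T(Z)=ZD_{v,\tau\ep}+\tau Avv^T.
$$
For $f\in L^1$, put $f_T=(1+\tau\ep)^{-d}f\circ T^{-1}$. The map $f\mapsto f_T$ is a
linear isometry of $L^1$, and $\phi_T$ is the density of $T(\Xi)$. Hence
$\tv(M,MD_{v,\tau\ep})=\frac12\|\phi_T-\phi\|_1$.

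Choose a continuous, compactly supported $f$ with $\|\phi-f\|_1\le\frac13$. Both
$\|T(Z)-Z\|$ and $\|T^{-1}(Z)-Z\|$ are at most $\tau(1+\|Z\|)$. So as $\tau\to0$, the
functions $f_T$ are supported in a fixed compact set and converge uniformly to $f$, at
a rate independent of $A$, $v$ and $\ep$. Fix $\tau\le\frac12$ such that
$\|f_T-f\|_1\le\frac13$ for all $A$, $v$ and $\ep$. The triangle inequality then gives
$\|\phi_T-\phi\|_1\le1$.
\end{proof}

\section{Proofs of Main Theorems}

\begin{proof}[Proof of Theorem \ref{mt:unif}]
The matrices $A_{n,\ep}$ are independent, and by Lemma \ref{lem:unif} they are
$t$-stretchable with $t=\ep/(4d^2)\le\frac12$. Lemma \ref{lem:const} shows that
\eqref{eq:liminf} is almost surely constant. By Theorem \ref{thm:meta}, the constant
is at least $(k-j)\ep^2/(1616d^4)$, which exceeds the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt:ac}]
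Argue in the same way, using Lemma \ref{lem:ac} and $t=\tau\ep$. This gives
$c_\phi=\tau^2/101$.
\end{proof}

\begin{remark}\label{rem:sharp}
To see how large a universal gap can be, take $A_n=I$ and uniform noise, and suppose
that \eqref{eq:liminf} is at least $c$ whenever $k=j+1$. Since
$\EE\|(I+\ep\Xi_1)x\|^2=(1+\ep^2d/3)\|x\|^2$, we have
$\EE\,s_1(A_\ep^{(n)})^2\le d(1+\ep^2d/3)^n$. By the Borel--Cantelli lemma, $s_1$
almost surely grows at exponential rate at most $\beta=\frac12\log(1+\ep^2d/3)$, and
so $s_i$ grows at rate at most $\beta-(i-1)c$. The product $s_1\cdots s_d$ grows at
rate $\ell=\EE\log|\det(I+\ep\Xi_1)|$, by the law of large numbers. Hence
$$
c\le\frac2{d-1}\Big(\beta-\frac\ell d\Big).
$$
For fixed $d$, Taylor expansion gives $\ell=O(\ep^2)$, so $c=O(\ep^2)$ as $\ep\to0$.

Next fix $\ep$. The ratio of the $i$th leading principal minor of $I+\ep\Xi_1$ to the
previous one has the form $x+\ep\xi$, where $\xi$ is the $(i,i)$ entry of $\Xi_1$ and
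$x$ is independent of $\xi$. Since $\EE\log|x+\ep\xi|\ge\log\ep-1$, we get
$\ell\ge d(\log\ep-1)$, and so $c=O((\log d)/d)$ as $d\to\infty$. In particular, the
constant $c(\ep)$ in \cite[Theorem D]{AFGQ} must be understood for fixed $d$, as it is
in the proof given there.
\end{remark}

\end{document}
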